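\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the high dimensional Central Limit Theorem for
martingales, with applications to maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Belloni and Oliveira for
smooth functions of a multivariate martingale with random quadratic variation.
The usual proof treats deterministic quadratic variation first, and then stops
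and extends the martingale in order to reach that case. We show that this
reduction is unnecessary. It suffices to make the test function nonnegative and
to define its Gaussian smoothing as zero when the covariance is not positive
semidefinite. The theorem then follows, with smaller constants, by summing one
inequality along the original martingale. The Gaussian bootstrap and the
approximation of the maximum coordinate are derived as consequences.
\end{abstract}

\section{Introduction}

Simultaneous inference on many parameters often rests on a Gaussian
approximation for a sum of high dimensional vectors. For independent summands,
the largest coordinate can be approximated even when the dimension is far larger
than the sample size \cite{CCK13}. For sequential data the sum is typically a
martingale, and its quadratic variation is a random matrix. Belloni and Oliveira
\cite[Theorem 2.1]{BO} proved a quantitative CLT in this setting, which needs no
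lower bound on the covariances and has no explicit dependence on the dimension.
Later work has produced couplings \cite{CMU}, Wasserstein bounds \cite{FKS} and
bounds over rectangles \cite{SS,WLKR}.

The contribution of this paper is a simpler proof of their theorem. Its only
tools are Taylor's formula and Gaussian integration by parts.

\subsection{The martingale CLT and its proofs}

Lindeberg's method \cite{Lindeberg} replaces the summands by Gaussians, one at a
time. Its use for martingales goes back to L\'evy \cite{Levy}; see also
\cite{Lalley}. The method applies directly when the terminal quadratic variation
$V_n$ is deterministic, since the covariance that remains after each step is then
predictable.

For random $V_n$, the standard strategy is to construct a second martingale with
deterministic terminal quadratic variation. See \cite{Dvoretzky,Mourrat,Rollin}
for the scalar case, and \cite{BO,CMU,WLKR} for vectors. In \cite{BO} the
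deterministic case is proved with hybrid sums, whose Gaussian parts are
identified by conditioning on an enlarged $\sigma$-field. The martingale is then
stopped before its quadratic variation exceeds a fixed matrix, and a Gaussian
increment is appended to supply the missing covariance. The hybrid argument is
applied to this new process, and finally the two modifications are undone.

We use none of these constructions. For a bounded Borel function $f\geq0$ on
$\R^d$ and an \emph{arbitrary} symmetric matrix $S$, put
\begin{equation}\label{eq:P}
P_Sf(x):=\begin{cases}
\E f(x+N(0,S)), & \text{if } S\succeq0,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
These operators do not form a semigroup, but half of the semigroup law survives:
\begin{equation}\label{eq:half}
P_\Sigma P_Sf\leq P_{S+\Sigma}f\qquad\text{for all symmetric $S$ and all }
\Sigma\succeq0.
\end{equation}
Indeed, equality holds if $S\succeq0$, and otherwise the left side vanishes. This
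half is all that an upper bound on $\E f(M_n)$ requires. So we may follow the
remaining covariance along the given martingale up to time $n$, without asking
whether or when it ceases to be a covariance. A lower bound for a test function
is an upper bound for its negative, and nothing is lost by proving only one side.

Apart from this use of \eqref{eq:P}, the ingredients are classical. The operator
form of Lindeberg's method is due to Trotter \cite{Trotter}. Smoothing by the
remaining variance underlies \cite{BO,Lalley,Rollin}, and is related to Peng's
heat equation method, adapted to martingales in \cite{Zhang}. Sending a
nonnegative process to zero is the familiar device of killing; here it does the
job that stopping does in \cite{BO}. Close in spirit is the work of Ramdas and
Martinez-Taboada \cite{RM}, who turn Gaussian smoothing with a variance budget
into a nonnegative supermartingale in order to build confidence sets for means.
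Su and Sun \cite{SS} also allow an indefinite remaining covariance, which they
handle by an expansion in derivatives of the test function. Their longer argument
serves a different purpose: it gives nearly optimal bounds over rectangles, under
a condition on the correlations and with no semidefinite upper bound on $V_n$. We
have not seen \eqref{eq:half} used to prove the theorem of \cite{BO}.

\subsection{Organization}

Section \ref{sec:notation} fixes notation. The CLT and the bootstrap are stated
in Section \ref{sec:clt}, and their consequence for the maximum in Section
\ref{sec:max}. Appendix \ref{app:clt} contains the whole proof of the CLT, and
Appendix \ref{app:max} treats the maximum. We do not revisit the
anti-concentration bound or the context tree application of \cite{BO}.

\subsection{Notation}\label{sec:notation}

Let $(M_t,\sF_t)_{t=0}^n$ be a square integrable martingale in $\R^d$ with
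$M_0=0$. Write
\[
\xi_t:=M_t-M_{t-1},\qquad \Sigma_t:=\E[\xi_t\xi_t'\mid\sF_{t-1}],\qquad
V_t:=\sum_{s=1}^t\Sigma_s,
\]
so that $V_0=0$. Let $\eta_t:=\Sigma_t^{1/2}N_t$, where $N_t$ is a standard
Gaussian vector independent of $\sF_n$. Given $\sF_{t-1}$, the law of $\eta_t$ is
$N(0,\Sigma_t)$.

Fix any norm on vectors and any norm on $d\times d$ matrices, both denoted
$\|\cdot\|$. The dual matrix norm is $\|B\|_*:=\sup_{\|A\|\leq1}|\tr(AB)|$. The
entrywise $\ell_p$ norm of a vector, matrix or tensor is $\|\cdot\|_p$. We write
$A\preceq B$ if $B-A$ is positive semidefinite, and $\chi_E$ for the indicator of
$E$.

A random vector $\xi$ has \emph{directions in} a set $\Supp\subset\R^d$ if,
almost surely, $\xi=0$ or $\xi/\|\xi\|\in\Supp$. We fix a deterministic $\Supp$
for which all $\xi_t$ and $\eta_t$ have this property. The unit sphere is always
a valid choice.

\section{CLT and bootstrap for smooth functions of a martingale}\label{sec:clt}

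We work under the hypothesis of \cite{BO} on the quadratic variation.

\begin{assumption}\label{as:A}
There are deterministic matrices $V,V_\delta\succeq0$ and a number $\alpha\geq0$
with $\P(V_n\preceq V+V_\delta)\geq1-\alpha$.
\end{assumption}

The error will be measured by $\alpha$ and by
\[
\Delta_n:=\|V_\delta\|+\E\|V-V_n\|,\qquad
L_n:=\sum_{t=1}^n\E\big[\|\xi_t\|^3+\|\eta_t\|^3\big].
\]
Let $\varphi:\R^d\to\R$ be three times differentiable, with finite constants
\begin{gather*}
c_0:=\sup_{x,y}|\varphi(x)-\varphi(y)|,\qquad
c_2:=\sup_x\|\nabla^2\varphi(x)\|_*,\\
c_3:=\sup_{x\in\R^d,\,w\in\Supp}|\nabla^3\varphi(x)(w^{\otimes3})|.
\end{gather*}

\begin{remark}[On the definition of $c_2$]
The dual norm is the quantity that \cite{BO} use in their proof (Lemma A.2 there)
and estimate in their application to maxima (Section B.1 there). Their displayed
definition of $c_2$ is instead
$\sup_{x,\,w\in\Supp}|\nabla^2\varphi(x)(w^{\otimes2})|$. The two agree, for
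example, when $\Supp$ is the Euclidean sphere and matrices carry the trace norm.
In general the displayed definition cannot be taken literally, whatever the
norms. Let $d=2$, $n=1$, $\xi_1=\pm e_1$ with equal probabilities,
$\Supp=\{\pm e_1/\|e_1\|\}$, $V=I$, $V_\delta=0$, $\alpha=0$ and
$\varphi(x)=\cos x_2$. All derivatives along $\Supp$ vanish, so the bound would be
$0$, whereas $\E\varphi(M_1)-\E\varphi(N(0,V))=1-e^{-1/2}$.
\end{remark}

\begin{theorem}[Quantitative martingale CLT]\label{thm:clt}
Under Assumption \ref{as:A},
\begin{equation}\label{eq:clt}
|\E\varphi(M_n)-\E\varphi(N(0,V))|\leq c_0\alpha+c_2\Delta_n+\frac{c_3}{6}L_n.
\end{equation}
\end{theorem}

This implies Theorem 2.1 of \cite{BO}, where the right side is
$c_0\alpha+2c_2\Delta_n+c_3L_n$. Leaving the martingale unchanged also helps with
the first term. The estimates in \cite[Section A.3]{BO} charge the event
$\{V_n\not\preceq V+V_\delta\}$ both for stopping and for extending, and as
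written they add up to $3c_0\alpha$. In our proof this event appears once.

If $V$ is unknown, it may be replaced by an estimate.

\begin{corollary}[Gaussian bootstrap]\label{cor:boot}
Let Assumption \ref{as:A} hold. Let $W_n\succeq0$ be any random matrix, and let
$H_n$ have law $N(0,W_n)$ given $W_n$. Then, almost surely,
\[
|\E\varphi(M_n)-\E[\varphi(H_n)\mid W_n]|
\leq c_0\alpha+c_2\Delta_n+\frac{c_2}{2}\|V-W_n\|+\frac{c_3}{6}L_n.
\]
\end{corollary}

The multiplier bootstrap is the case $W_n=\sum_t\xi_t\xi_t'$ and
$H_n=\sum_tg_t\xi_t$, with i.i.d.\ standard Gaussian $g_t$ independent of
$\sF_n$.

\section{The maximum of a multivariate martingale}\label{sec:max}

We now take both norms to be $\|\cdot\|_\infty$, so that
$\|\cdot\|_*=\|\cdot\|_1$. Smoothing the maximum gives the following form of
\cite[Theorem 3.1]{BO}. For $A\subset\R$, let
$A^r:=\{s:\operatorname{dist}(s,A)\leq r\}$.

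\begin{theorem}\label{thm:max}
Let Assumption \ref{as:A} hold, with $d\geq2$. Let $H\sim N(0,V)$, and let $W_n$
and $H_n$ be as in Corollary \ref{cor:boot}. Denote by $Z$, $\widetilde Z$ and
$\widetilde Z_n$ the largest coordinates of $M_n$, $H$ and $H_n$. There is a
universal constant $C$ such that, for every $r>0$ and Borel $A\subset\R$,
\begin{align*}
\P(Z\in A)&\leq\P(\widetilde Z\in A^{4r})+a_n(r),\\
\P(Z\in A)&\leq\P(\widetilde Z_n\in A^{4r}\mid W_n)
 +\frac{C\log d}{r^2}\|V-W_n\|_\infty+a_n(r)\quad\text{a.s.},
\end{align*}
where
\[
a_n(r):=\alpha+\frac{C\log d}{r^2}\Delta_n+\frac{C\log^2d}{r^3}L_n.
\]
\end{theorem}

In \cite{BO} the second inequality is printed with $\|V-V_n\|_\infty$; the term
that their bootstrap corollary provides is $\|V-W_n\|_\infty$.

\appendix

\section{Proof of the CLT and its corollary}\label{app:clt}

Put $f:=\varphi-\inf\varphi$. Then $0\leq f\leq c_0$, and $f$ has the same
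derivatives as $\varphi$. Recall from \eqref{eq:P} that
$P_Sf(x)=\E f(x+N(0,S))$ if $S\succeq0$, and $P_Sf=0$ for every other symmetric
$S$. This is a Borel function of $(S,x)$ with values in $[0,c_0]$.

\subsection{One step}

\begin{lemma}\label{lem:step}
Let $\xi$ be centered with covariance $\Sigma$, let $\eta\sim N(0,\Sigma)$, and
suppose that both have directions in $\Supp$. For every $x\in\R^d$ and every
symmetric $S$,
\[
\E P_Sf(x+\xi)\leq P_{S+\Sigma}f(x)+\varepsilon,\qquad\text{where }
\varepsilon:=\frac{c_3}{6}\,\E\big[\|\xi\|^3+\|\eta\|^3\big].
\]
\end{lemma}

\begin{proof}
If $S\not\succeq0$, the left side is zero and the right side is nonnegative. Let
$S\succeq0$. For $y\in\R^d$ and $v\in\{\xi,\eta\}$, Taylor's formula gives
\[
\Big|f(y+v)-f(y)-\langle\nabla f(y),v\rangle-\tfrac12v'\nabla^2f(y)v\Big|
\leq\frac{c_3}{6}\|v\|^3.
\]
Since $\xi$ and $\eta$ have the same mean and covariance,
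$\E f(y+\xi)\leq\E f(y+\eta)+\varepsilon$. Now integrate in $y$ against the law
$N(x,S)$.
\end{proof}

\subsection{Gaussian comparison}

The next lemma is the standard Slepian interpolation bound; compare \cite{CCK15}
and \cite[Lemma A.2]{BO}.

\begin{lemma}\label{lem:gauss}
If $A,B\succeq0$, then $|P_Af(x)-P_Bf(x)|\leq\frac{c_2}{2}\|A-B\|$ for all $x$.
\end{lemma}

\begin{proof}
Take independent $G_A\sim N(0,A)$ and $G_B\sim N(0,B)$, and let
$X_\theta:=x+G_A\cos\theta+G_B\sin\theta$. Since $\nabla^2f$ is continuous and
bounded, we may differentiate under the expectation and use Gaussian integration
by parts:
\begin{align*}
\frac{d}{d\theta}\E f(X_\theta)
&=\E\langle\nabla f(X_\theta),G_B\cos\theta-G_A\sin\theta\rangle\\
&=\sin\theta\cos\theta\;\E\tr\big((B-A)\nabla^2f(X_\theta)\big).
\end{align*}
The trace is at most $c_2\|A-B\|$ in absolute value. Integrate over $[0,\pi/2]$.
\end{proof}

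\subsection{Proof of Theorem \ref{thm:clt}}

\begin{proof}
Let $R_t:=V+V_\delta-V_t$. For $t\geq1$, this matrix is $\sF_{t-1}$-measurable
and $R_t+\Sigma_t=R_{t-1}$. Apply Lemma \ref{lem:step} to the conditional law of
$\xi_t$ given $\sF_{t-1}$, with $x=M_{t-1}$ and $S=R_t$, and take expectations:
\[
\E P_{R_t}f(M_t)\leq\E P_{R_{t-1}}f(M_{t-1})
+\frac{c_3}{6}\,\E\big[\|\xi_t\|^3+\|\eta_t\|^3\big].
\]
Summing over $t$ and using Lemma \ref{lem:gauss}, we obtain
\begin{equation}\label{eq:sum}
\E P_{R_n}f(M_n)\leq P_{V+V_\delta}f(0)+\frac{c_3}{6}L_n
\leq P_Vf(0)+\frac{c_2}{2}\|V_\delta\|+\frac{c_3}{6}L_n.
\end{equation}
On the other hand,
\begin{equation}\label{eq:end}
f(M_n)\leq P_{R_n}f(M_n)+\frac{c_2}{2}\|R_n\|+c_0\chi_{\{R_n\not\succeq0\}}.
\end{equation}
This follows from Lemma \ref{lem:gauss} with $A=0$ and $B=R_n$ if $R_n\succeq0$,
and from $f\leq c_0$ otherwise. We have $\P(R_n\not\succeq0)\leq\alpha$, and both
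$\E\|R_n\|$ and $\|V_\delta\|$ are at most $\Delta_n$. Hence \eqref{eq:sum} and
\eqref{eq:end} give
\[
\E\varphi(M_n)-\E\varphi(N(0,V))=\E f(M_n)-P_Vf(0)
\leq c_0\alpha+c_2\Delta_n+\frac{c_3}{6}L_n.
\]
The function $-\varphi$ has the same constants $c_0,c_2,c_3$, so it satisfies the
same bound. This proves \eqref{eq:clt}.
\end{proof}

\begin{remark}
If $\alpha=0$, the function $\varphi$ need not be bounded. In that case
$R_t\succeq R_n\succeq0$ almost surely, the bounds $0\leq f\leq c_0$ are not
needed, and the proof applies to $f=\varphi$. All expectations exist because
$\varphi$ grows at most quadratically.
\end{remark}

\subsection{The bootstrap}

\begin{proof}[Proof of Corollary \ref{cor:boot}]
We have $\E[\varphi(H_n)\mid W_n]-\E\varphi(N(0,V))=P_{W_n}f(0)-P_Vf(0)$. Bound
this difference by Lemma \ref{lem:gauss} and add \eqref{eq:clt}.
\end{proof}

\section{Proof of the approximation for the maximum}\label{app:max}

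\begin{proof}[Proof of Theorem \ref{thm:max}]
As in \cite{BO}, we use the smoothing of \cite{CCK13,CCK16}. Take $\Supp$ to be
the unit sphere of $\|\cdot\|_\infty$. Let $\beta:=r^{-1}\log d$ and
\[
F(x):=\beta^{-1}\log\sum_{j=1}^de^{\beta x_j},\qquad\text{so that}\qquad
0\leq F(x)-\max_jx_j\leq r.
\]
Fix a smooth probability density $\rho$ supported in $[-1,1]$, and let $g$ be the
convolution of $\chi_{A^{2r}}$ with $r^{-1}\rho(\cdot/r)$. Then
$\chi_{A^r}\leq g\leq\chi_{A^{3r}}$, and $|g^{(k)}|\leq Kr^{-k}$ for $k=1,2,3$,
with $K$ universal. Thus $\varphi:=g\circ F$ has $c_0\leq1$ and
\begin{equation}\label{eq:sandwich}
\chi_A(\max_jx_j)\leq\varphi(x)\leq\chi_{A^{4r}}(\max_jx_j).
\end{equation}

The numbers $\pi_j:=\partial_jF$ are nonnegative and sum to one. They satisfy
$\partial_k\pi_j=\beta(\pi_j\chi_{\{j=k\}}-\pi_j\pi_k)$, so
$\sum_k|\partial_k\pi_j|\leq2\beta\pi_j$. It follows that $\|\nabla F\|_1=1$,
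$\|\nabla^2F\|_1\leq2\beta$ and $\|\nabla^3F\|_1\leq6\beta^2$. By the chain rule,
and because $d\geq2$,
\[
c_2\leq K\Big(\frac1{r^2}+\frac{2\beta}{r}\Big)\leq\frac{C\log d}{r^2},\qquad
c_3\leq K\Big(\frac1{r^3}+\frac{6\beta}{r^2}+\frac{6\beta^2}{r}\Big)
\leq\frac{C\log^2d}{r^3}.
\]
The two inequalities now follow from \eqref{eq:sandwich}, combined with Theorem
\ref{thm:clt} and Corollary \ref{cor:boot} respectively.
\end{proof}

\end{document}
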